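\documentclass[10pt,twoside]{amsart}

\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage[all]{xy}

\newtheorem{thm}{{\sc Theorem}}[section]
\newtheorem{prop}[thm]{{\sc Proposition}}
\newtheorem{lem}[thm]{{\sc Lemma}}
\newtheorem{cor}[thm]{{\sc Corollary}}
\newtheorem{claim}[thm]{{\sc Claim}}
\theoremstyle{definition}
\newtheorem{remark}[thm]{{\sc Remark}}

\newcommand{\C}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Spec}{Spec}

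\title[Non-K\"ahler and noncommutative deformations]
{On non-K\"ahler and noncommutative deformations of Lagrangian fibrations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $f$ be a Lagrangian fibration on a holomorphic symplectic manifold $X$, which need not be K\"ahler or compact. We prove that $f$ extends to a deformation of $X$ if and only if the class of the symplectic form remains zero on one smooth fibre. When $X$ is irreducible symplectic, we also prove that Matsushita's local freeness theorem holds for all noncommutative deformations. These are unobstructed and have one more modulus than the commutative ones.
\end{abstract}

\maketitle

\section{Introduction}

In this paper a {\em symplectic manifold\/} is a connected complex manifold $X$ of dimension $2n$ with a closed nondegenerate holomorphic $2$-form $\sigma$. It is {\em irreducible symplectic\/} if it is compact, K\"ahler and simply connected, and $H^0(X,\Omega^2_X)=\C\sigma$. A {\em Lagrangian fibration\/} is a proper surjection $f:X\to B$ onto a normal complex space such that
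\begin{enumerate}
\item all fibres are connected and of dimension $n$, and
\item $\sigma$ vanishes on a general fibre.
\end{enumerate}
For irreducible symplectic $X$, the condition on the dimension of the special fibres is automatic \cite{equi,HM}. We write $B^\circ$ for the set of smooth points of $B$ over which $f$ is a submersion, and $F$ for a fibre over $B^\circ$. It is a complex torus.

An elliptic fibration on a $K3$ surface persists along a hypersurface of the Kuranishi space. Matsushita extended this fact to all dimensions.

\begin{thm}[{\cite[Theorem 1.2 and Corollary 1.3]{M}}]\label{old}
Let $f:X\to B$ be a Lagrangian fibration from an irreducible symplectic manifold onto a projective variety, and $L$ the pull back of an ample line bundle. Let $(\pi:\cX\to H_L,\cL)$ be the local universal deformation of $(X,L)$. Near the reference point all the sheaves $R^i\pi_*\cL$ are locally free, and $f$ extends to a family of Lagrangian fibrations.
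\end{thm}

We extend this theorem in two directions. The first removes all hypotheses on $X$. Let $\pi:\cX\to (S,o)$ be a {\em family of symplectic manifolds}, that is, a smooth morphism to a germ of a complex space together with a relative symplectic form $\sigma_{\cX}$. The morphism $\pi$ need not be proper and $S$ need not be reduced. Suppose that $X=\cX_o$ has a Lagrangian fibration $f:X\to B$. By the relative Poincar\'e lemma we have a class
$$
[\sigma_{\cX}]|_F\in H^2(F,\C)\otimes\cO_{S,o}.
$$
Let $H\subset S$ be the subspace defined by its vanishing. We say that $f$ {\em extends\/} over a closed subspace $S'\subset S$ if, on a neighbourhood of $X$, there is a diagram
$$
\xymatrix{
\cX\times_S S' \ar[r]^-{\tilde f}\ar[d] & \cB\ar[dl]\\
S' &
}
$$
whose fibre over $o$ is $f$, such that $\cB$ is flat over $S'$ and the functions pulled back from $\cB$ Poisson commute.

\begin{thm}\label{main}
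In this situation $f$ extends over $H$, and $H$ is the largest closed subspace of $S$ over which $f$ extends. If every fibre of $f$ has a K\"ahler neighbourhood, then along $B$ all the sheaves $R^i\tilde f_*\cO$ are flat over $H$ and restrict to $R^if_*\cO_X$.
\end{thm}

\begin{cor}\label{free}
Assume in addition that $\pi$ is proper, and replace $S$ by $H$. Let $\cM$ be a line bundle on $\cB$ which is ample on $B$, and put $\cL=\tilde f^*\cM$.
\begin{enumerate}
\item For $k\gg0$, the sheaf $\pi_*\cL^{k}$ is locally free at $o$ and commutes with base change.
\item If every fibre of $f$ has a K\"ahler neighbourhood, the same holds for all $R^i\pi_*\cL^k$.
\item If $X$ is K\"ahler, it holds for all $i$ and all $k\ge1$.
\end{enumerate}
\end{cor}

Compact non-K\"ahler manifolds with Lagrangian fibrations include Kodaira surfaces, their Douady spaces of points, and the simply connected Bogomolov--Guan manifolds \cite{BKKY}.

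The second direction keeps $X$, $f$ and $L$ as in Theorem \ref{old} and enlarges the class of deformations. Throughout, $(R,\fm)$ is a local Artin $\C$-algebra with residue field $\C$. A {\em noncommutative deformation\/} of $(X,L)$ over $R$ consists of
\begin{enumerate}
\item a sheaf $\cA$ of associative $R$-algebras with $\cA/\fm\cA=\cO_X$, which is locally isomorphic to $\cO_X\otimes R$ with a product given by bidifferential operators, and
\item a locally free left $\cA$-module $\cL$ of rank one with $\cL/\fm\cL=L$.
\end{enumerate}
The usual deformations are those for which $\cA$ is commutative.

\begin{thm}\label{nc}
Let $X$, $f$ and $L$ be as in Theorem \ref{old}, and let $(\cA,\cL)$ be any noncommutative deformation of $(X,L)$ over $R$.
\begin{enumerate}
\item For every $i$, the $R$-module $H^i(X,\cL)$ is free and commutes with base change.
\item The sheaf $f_*\cA$ is a flat commutative deformation of $\cO_B$, and $\cL$ is the pull back of an invertible $f_*\cA$-module.
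\item The pair $(\cA,\cL)$ lifts along every surjection $R'\to R$ of local Artin algebras. The first order deformations form a space of dimension $b_2(X)-2=\dim H_L+1$.
\end{enumerate}
\end{thm}

By Grauert's base change theorem, the local freeness in Theorem \ref{old} is the commutative case of (1).

One may ask whether Theorem \ref{main} remains true with the condition of Theorem \ref{old}, namely that $L$ deforms, or without a condition on the special fibres. Both answers are negative.

\begin{prop}\label{examples}
\begin{enumerate}
\item There are a proper family $\cX\to\C$ of symplectic fourfolds, a smooth Lagrangian fibration from $\cX_0$ onto an abelian surface, and a line bundle $\cL$ on $\cX$ with the following properties. The restriction $\cL_0$ is the pull back of an ample line bundle. For very general $s$ and all $k>0$, no line bundle on $\cX_s$ with Chern class $kc_1(\cL_s)$ has a nonzero section.
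\item The first assertion of Theorem \ref{main} becomes false if $f$ is allowed to have a fibre of dimension greater than $n$.
\end{enumerate}
\end{prop}

\begin{remark}
The condition defining $H$ is the one found by Voisin \cite{V} for deforming a single Lagrangian submanifold of a compact K\"ahler symplectic manifold. For fibrations over $\mathbb{P}^n$ see also \cite{Sawon}. Theorem \ref{old} has been extended to primitive symplectic varieties in \cite[Appendix A]{EFGMS}. Bakker et al.\ \cite[Theorem 1.2]{B+} used it to prove that semiampleness deforms, up to homological equivalence, on every compact K\"ahler manifold with torsion canonical bundle. Proposition \ref{examples} (1) shows that their theorem needs the K\"ahler hypothesis. A global version of Theorem \ref{old} is due to Soldatenkov and Verbitsky \cite{SV}. The recent preprints \cite{EM,O1} prove the SYZ conjecture, and \cite{O2} proves that the base in Theorem \ref{old} is $\mathbb{P}^n$. These works concern compact K\"ahler spaces and their commutative deformations. We do not use them, and from \cite{M} we use only Lemma 2.2.
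\end{remark}

\begin{remark}
The formalism leading to Proposition \ref{period} is that of Fedosov \cite{F}, Nest and Tsygan \cite{NT}, and Bezrukavnikov and Kaledin \cite{BK}. We recall the arguments because we need them over an arbitrary Artin ring. Lemma \ref{local} is a holomorphic version of results on Lagrangian fibre bundles \cite{RY,BD}; compare \cite{BGKP} for a single Lagrangian. The idea of showing that an obstruction vanishes on smooth fibres and then appealing to torsion freeness appears in the work of Garay and van Straten \cite{GS}, where torsion freeness is a hypothesis.
\end{remark}

\begin{remark}
Theorem \ref{nc} is infinitesimal, and we claim no convergence in the noncommutative direction. In the second assertion of Theorem \ref{main} and in Corollary \ref{free} (2) we have not removed the K\"ahler neighbourhoods. They serve only to ensure that $R^if_*\cO_X$ is torsion free for $i\ge2$.
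\end{remark}

\section{Proof of Theorems}

The proofs rest on three Propositions and on the following theorem. It is due to Koll\'ar \cite{K} in the projective case and to Takegoshi \cite{T} in general; see also \cite{Saito}.

\begin{thm}\label{KT}
Let $f:X\to B$ be a proper surjection from a connected K\"ahler manifold onto a reduced complex space. Then every $R^if_*\omega_X$ is torsion free. If $B$ is projective, then the Leray spectral sequence of $\omega_X$ degenerates at $E_2$, and $H^j(B,R^if_*\omega_X\otimes M)=0$ for $j>0$ and $M$ ample.
\end{thm}

The first Proposition takes its place when there is no K\"ahler metric. For related statements on projective morphisms see \cite{K,Ou}.

\begin{prop}\label{torsion}
Let $f:X\to B$ be a proper surjection of connected normal complex spaces, all of whose fibres are connected of dimension $d=\dim X-\dim B$. Then $R^1f_*\cO_X$ is torsion free.
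\end{prop}

\begin{proof}
We have $f_*\cO_X=\cO_B$. Hence a nonzero germ $t\in\cO_{B,b}$ acts injectively on $(R^1f_*\cO_X)_b$ if and only if
\begin{equation}\label{onto}
\cO_B/t\cO_B\longrightarrow f_*(\cO_X/t\cO_X)
\end{equation}
is surjective at $b$.

\smallskip\noindent{\bfseries Step 1.\quad}
Suppose that $B$ and the reduced divisor of $t$ are smooth at $b$. Then $t$ is a unit times a power of a coordinate $z$, and it suffices to treat $z$. Shrink $B$ and take $N$ divisible by the multiplicities of all components of the divisor of $z$ on $X$. Let $B'\to B$ be the cover $w^N=z$, let $X'$ be the normalization of $X\times_BB'$, and let $f':X'\to B'$ be the projection. The fibres of $f'$ are connected, because they are so over $w\neq0$ and $B'$ is normal. The divisor $Y$ of $w$ on $X'$ is generically reduced by the choice of $N$. Since $X'$ is normal, $Y$ is reduced.

A local section of $f'_*\cO_Y$ is constant on fibres. So it comes from a continuous function on the manifold $\{w=0\}\subset B'$. This function has an analytic graph and is therefore holomorphic. Thus $\cO_{B'}\to f'_*\cO_Y$ is surjective, and $w$ acts injectively on $R^1f'_*\cO_{X'}$. Taking invariants of the Galois group, we see that $z$ acts injectively on $R^1f_*\cO_X$.

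\smallskip\noindent{\bfseries Step 2.\quad}
Let $b$ be arbitrary and $s\in f_*(\cO_X/t\cO_X)_b$. Choose $x\in f^{-1}(b)$ and a lift $\tilde s\in\cO_{X,x}$ of $s$. Cutting $X$ by $d$ functions, we find an irreducible germ $(\Sigma,x)\subset X$ which is finite and surjective over $(B,b)$. As $B$ is normal, the trace divided by the degree is a retraction $\tr:f_*\cO_\Sigma\to\cO_B$ near $b$. After subtracting the pull back of $\tr(\tilde s|_\Sigma)$, we may assume $\tr(\tilde s|_\Sigma)=0$.

By Step 1, the map \eqref{onto} is surjective outside an analytic set $Z\subset B$ of codimension at least two. There $s$ is locally the pull back of a function $g$, and $g\equiv\tr(\tilde s|_\Sigma)=0$ modulo $t$. Hence $s$ is supported on $f^{-1}(Z)$, which has codimension at least two because all fibres have dimension $d$. Since $X$ is normal, $s=0$.
\end{proof}

Next we describe deformations of a symplectic manifold $X$. Fix $\hbar\in\fm$, which may be zero. In Darboux coordinates, with $\sigma=\sum dq_i\wedge dp_i$, put $\Pi=\sum(\partial_{q_i}\otimes\partial_{p_i}-\partial_{p_i}\otimes\partial_{q_i})$ and let $\mu$ be the usual multiplication. The {\em Moyal algebra\/} is $\cO\otimes R$ with the operations
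$$
a\star b=\mu\, e^{\hbar\Pi/2}(a\otimes b),\qquad
\{a,b\}=\mu\,\frac{\sinh(\hbar\Pi/2)}{\hbar/2}(a\otimes b).
$$
Both are read as power series in $\hbar$ and are finite sums. They satisfy $a\star b-b\star a=\hbar\{a,b\}$.

A {\em symplectic deformation\/} of $X$ over $(R,\hbar)$ is a sheaf $\cA$ of $R$-algebras with a bracket and with $\cA/\fm\cA=\cO_X$, which is locally isomorphic to a Moyal algebra. Isomorphisms preserve both operations and are the identity modulo $\fm$. By the Darboux theorem, a family of symplectic manifolds over $\Spec R$ is a symplectic deformation with $\hbar=0$. In inductions on the length of $R$, the letter $I$ denotes a nonzero ideal in $\fm$ with $\fm I=0$, and a bar denotes reduction modulo $I$.

Let $\cW_0$ be the bundle of formal functions on the holomorphic tangent spaces of $X$. In a smooth symplectic frame its fibre is $\C[[y,\eta]]$, where $\{y_i,\eta_j\}=\delta_{ij}$. Give $\cW=\cW_0\otimes R$ the fibrewise Moyal operations, and write $\cE^k(\cW)$ for the smooth $k$-forms with values in $\cW$. A {\em connection form\/} $A$ is given in each frame by a section of $\cE^1(\cW)$ which transforms as a connection; here $\mathfrak{sp}_{2n}$ is identified with the quadratic polynomials. We put
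$$
D_A=d+\{A,\cdot\},\qquad \Omega(A)=dA+\tfrac12\{A,A\}.
$$
A smooth section $w$ of $\fn=\fm\cW+(y,\eta)^3\cW_0$ defines a {\em gauge transformation\/} $e^{\ad w}$ of $\cW$. The series converges, since $\ad w$ raises weights when $y,\eta$ have weight one and $\fm$ has weight three. On connection forms it acts by
$$
w\cdot A=e^{\ad w}A-\frac{e^{\ad w}-1}{\ad w}(dw),
$$
and $\Omega(w\cdot A)=e^{\ad w}\Omega(A)$. We call two connection forms {\em equivalent\/} if they differ by a gauge transformation and by a scalar $1$-form with values in $\fm$.

A smooth choice of formal Darboux coordinates at the points of $X$ identifies $\cW_0$ with the bundle of infinite jets of holomorphic functions. Such choices exist, and any two differ by a gauge transformation. The flat connection on jets becomes $D_0=D_{A_0}$, where $A_0$ has zero constant term and $\Omega(A_0)=\sigma$. On a Darboux chart one may take
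\begin{equation}\label{flat}
A_0=\sum(\eta_i\,dq_i-y_i\,dp_i).
\end{equation}
The complex $(\cE^\bullet(\cW_0),D_0)$ is a fine resolution of $\cO_X$. Indeed, for \eqref{flat} the formal Poincar\'e lemma in $(y,\eta)$ reduces it to the Dolbeault complex. The inclusion of the scalar forms induces the natural map $H^k(X,\C)\to H^k(X,\cO_X)$.

A {\em Fedosov connection\/} is a connection form $A$ which reduces to some $A_0$ modulo $\fm$ and whose curvature $\Omega(A)$ is scalar. Then $\Omega(A)$ is closed by the Bianchi identity. We denote by $\cA_A$ the sheaf of $D_A$-flat sections of $\cW$. For $\alpha$ and $w$ with values in $\cW_0\otimes I$ we have
\begin{equation}\label{linear}
\Omega(A+\alpha)=\Omega(A)+D_0\alpha,\qquad w\cdot A=A-D_0w.
\end{equation}

\begin{prop}\label{period}
Each $\cA_A$ is a symplectic deformation, and each symplectic deformation $\cA$ is isomorphic to some $\cA_A$. The class
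$$
\Per(\cA)=[\Omega(A)]\in H^2(X,R)
$$
depends only on $\cA$. If $\hbar=0$, it is the class of the relative symplectic form.
\end{prop}

\begin{proof}
On a Darboux polydisc we can add a scalar form to $A$ so that $\Omega(A)=\sigma$. Since $H^1(\cO)=0$ there, induction and \eqref{linear} show that $A$ is equivalent to \eqref{flat}. The flat sections of \eqref{flat} are the series $a(q+y,p+\eta)$ with $a\in\cO\otimes R$, and they form the Moyal algebra.

An automorphism of the Moyal algebra which is trivial modulo $I$ is $1+v$ for a symplectic vector field $v$ with coefficients in $I$. By induction, every automorphism is locally $e^{\ad g}$ with $g\in\cO\otimes\fm$. Hence every isomorphism $\cA_A\to\cA_{A'}$ is locally induced by a gauge transformation carrying $D_A$ to $D_{A'}$. This automorphism of $\cW$ is unique, because the values of flat sections are dense in each fibre. It is therefore globally of the form $e^{\ad w}$, where $w$ has zero constant term. Then $A'-w\cdot A$ is scalar, and $\Omega(A')-\Omega(A)$ is exact.

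Given $\cA$, local isomorphisms $\cA\cong\cA_{A_j}$ now yield a cocycle of smooth sections of $\exp(\fn/\fm)$. This bundle of groups is an inverse limit of iterated extensions of vector bundles, so the cocycle is a coboundary. After gauge transformations the $D_{A_j}$ glue, and after removing their constant terms the $A_j$ glue.

Finally let $\hbar=0$, and let $A$ have zero constant term. Evaluation $\epsilon$ at $y=\eta=0$ is a homomorphism from $\cA_A$ to the smooth $R$-valued functions. It extends to a morphism from the relative holomorphic de Rham complex to the smooth one, and both resolve $R$. Let $Q_i,P_i\in\cA_A$ be relative Darboux coordinates. Their linear parts $Q_i^{(1)},P_i^{(1)}$ form a symplectic basis, and flatness says that the linear part of $A$ is $\sum (P_i^{(1)}d\epsilon(Q_i)-Q_i^{(1)}d\epsilon(P_i))$. Hence $\Omega(A)=\sum d\epsilon(Q_i)\wedge d\epsilon(P_i)$, which is the image of the relative symplectic form.
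\end{proof}

The third Proposition is the infinitesimal form of Theorem \ref{main}, for arbitrary $\hbar$.

\begin{prop}\label{formal}
Let $f:X\to B$ be a Lagrangian fibration and $\cA$ a symplectic deformation of $X$ with $\Per(\cA)|_F=0$.
\begin{enumerate}
\item The sheaf $f_*\cA$ is flat over $R$, its reduction is $\cO_B$, and its bracket is zero. In particular it is commutative.
\item If all $R^if_*\cO_X$ are torsion free, then all $R^if_*\cA$ are flat over $R$ and commute with base change.
\item Let $\cM$ be an invertible $f_*\cA$-module with reduction $M$, and let $\cL$ be its pull back to $\cA$. If $H^1(B,M)=0$, then $H^0(X,\cL)$ is free and commutes with base change. The same holds for all $H^i(X,\cL)$ if the sheaves $R^if_*\cO_X\otimes M$ are all torsion free and have no higher cohomology.
\end{enumerate}
\end{prop}

\begin{proof}
We begin near a smooth fibre. Let $U\subset B^\circ$ be a polydisc with coordinates $q_1,\dots,q_n$, and put $X_U=f^{-1}(U)$. It retracts onto a fibre, so $\sigma$ is exact on it. The fibres are tori, so $R^kf_*\C\otimes\cO_U\to R^kf_*\cO_X|_U$ is a surjection of vector bundles. Hence
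\begin{equation}\label{span}
\cO(U)\otimes H^k(X_U,\C)\longrightarrow H^k(X_U,\cO_X)\quad\text{is surjective for all }k.
\end{equation}

At each $x\in X_U$ consider the formal Darboux coordinates $(y,\eta)$ with $y_i=q_i-q_i(x)$. They exist because the $q_i$ commute and have independent differentials. They form an affine space under the substitutions $\eta\mapsto\eta+\partial\psi/\partial y$ with $\psi\in(y)^2\C[[y]]$. So we can choose them smoothly on all of $X_U$. In the resulting frame the sections $q_i+y_i$ are flat, which means that
$$
A_0-\sum\eta_i\,dq_i\in\cE^1(\cY),
$$
where $\cY\subset\cW_0$ consists of the series independent of $\eta$. On series of degree at most one in $\eta$, the Moyal bracket equals the Poisson bracket. Therefore, for every $D_0$-closed $\beta\in\cE^1(\cY)\otimes\fm$, the form $A_0+\beta$ is a Fedosov connection over $R$ with curvature $\sigma$. We call such connections {\em standard}. A standard connection over $\bar R$ lifts to a standard one over $R$.

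For a standard connection, the sections $g(q+y)$ with $g\in\cO(U)\otimes R$ are flat, and their mutual brackets vanish. Since $H^0(X_U,\cO_X)=\cO(U)$, induction shows that there are no other flat sections on $X_U$.

\begin{lem}\label{local}
For a Fedosov connection $A$ on $X_U$ the following are equivalent.
\begin{enumerate}
\item[(a)] The form $\Omega(A)$ is exact.
\item[(b)] $A$ is equivalent to a standard connection.
\item[(c)] The $q_i$ lift to global sections of $\cA_A$ whose mutual brackets vanish.
\end{enumerate}
\end{lem}

\begin{proof}
We have seen that (b) implies (a) and (c). For the converses we use induction, the case $R=\C$ being clear. Under either (a) or (c) we may then assume that $\bar A$ is standard. Write $A=A'+\alpha$, with $A'$ standard and $\alpha\in\cE^1(\cW_0)\otimes I$. By \eqref{linear}, $D_0\alpha=\Omega(A)-\sigma$.

Assume (a). After adding a scalar form with values in $I$, we have $D_0\alpha=0$. By \eqref{span},
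$$
\alpha=\sum g_j(q+y)\lambda_j+D_0w,
$$
where $g_j\in\cO(U)$ and the $\lambda_j$ are closed scalar $1$-forms with values in $I$. Then $w\cdot A$ is standard. This proves (b).

Assume (c). The lifts have the form $g_i(q+y)+u_i$, where $g_i\in\cO(U)\otimes R$ lifts $q_i$ and $u_i\in\cE^0(\cW_0)\otimes I$. The vanishing of their brackets reads $\partial u_j/\partial\eta_i=\partial u_i/\partial\eta_j$. So $u_i=\partial w/\partial\eta_i$ for some $w\in\cE^0(\cW_0)\otimes I$, and after applying $e^{\ad w}$ we have $u_i=0$. The flatness of the lifts now gives $\{\alpha,y_i\}=0$, that is, $\alpha$ has values in $\cY\otimes I$. On a fibre we have $dq_i=0$, so $D_0\alpha=d\alpha$ there. Taking constant terms, we see that $\Omega(A)$ is exact on a fibre. This proves (a), and hence (b).
\end{proof}

We return to Proposition \ref{formal}. Since $B^\circ$ is connected, $\Per(\cA)$ vanishes on every fibre over $B^\circ$. By Lemma \ref{local}, $\cA$ is given by a standard connection over each $U$. Hence the bracket of $f_*\cA$ vanishes over $B^\circ$, and by density it vanishes everywhere.

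For a finite $R$-module $N$ put $T^i(N)=R^if_*(\cA\otimes_RN)$. The constants and the functions on $U$ lift to $\cA$. So \eqref{span} shows that $T^i(R)\to T^i(\C)$ is surjective over $B^\circ$. By induction on the length of $N$, the map $T^i(R)\otimes_RN\to T^i(N)$ is surjective over $B^\circ$. Thus $T^i$ preserves surjections there.

Consider an exact sequence $0\to\C\to N\to N'\to0$. The connecting morphism
$$
T^i(N')\longrightarrow R^{i+1}f_*\cO_X
$$
is zero over $B^\circ$. If its target is torsion free, it is zero on all of $B$. In that case $T^i$ is right exact, and so $T^i(N)=T^i(R)\otimes_RN$. By Proposition \ref{torsion} this applies to $i=0$. As $T^0$ is also left exact, we obtain (1). Under the hypothesis of (2) all connecting morphisms vanish, so all $T^i$ are exact. This gives (2).

In (3), the sheaf $R^if_*(\cL\otimes_RN)=T^i(N)\otimes\cM$ is exact in $N$ for the values of $i$ in question. It is an iterated extension of copies of $R^if_*\cO_X\otimes M$. By the vanishing hypothesis,
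$$
H^i(X,\cL\otimes_RN)=H^0(B,T^i(N)\otimes\cM),
$$
and this functor is exact in $N$. The assertion follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that $f$ extends over $S'$. Then local coordinates on $B^\circ$ lift to commuting functions. By Lemma \ref{local} and Proposition \ref{period}, the class $[\sigma_\cX]|_F$ vanishes on every infinitesimal neighbourhood of $o$ in $S'$. Hence $S'\subset H$.

For the converse we replace $S$ by $H$. Put $R_k=\cO_{H,o}/\fm_o^k$ and $\cA_k=\cO_\cX\otimes R_k$. Proposition \ref{formal} applies to each $\cA_k$, and it remains to prove convergence.

\smallskip\noindent{\bfseries Step 1.\quad}
Fix $b\in B$. Choose a neighbourhood $V$ of $b$ and a finite map $g:V\to P$ onto a polydisc in $\C^n$ with $g^{-1}(0)=\{b\}$. The map $g\circ f$ is an equidimensional map of manifolds, so it is flat. Let $Y$ be its fibre over $0$. Since $V$ is Stein, Proposition \ref{formal} (1) shows that the components of $g$ lift compatibly to all $f_*\cA_k$. The lifts define proper flat morphisms
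$$
(f^{-1}(V),\cA_k)\longrightarrow P\times\Spec R_k .
$$
Their graphs define a formal $H$-morphism from $(P\times H,(0,o))$ to the relative Douady space of $\cX/H$ \cite{P} at the point $[Y]$. By Artin's approximation theorem \cite{A}, there is a convergent $H$-morphism which agrees with it to first order. Let $\varphi:\cZ\to P\times H$ be the corresponding proper flat family, and $e:\cZ\to\cX$ its evaluation map. Here and below we shrink $P$ and $H$ freely.

Over the first infinitesimal neighbourhood of $(0,o)$, the map $e$ is an embedding. So $e$ is injective on $Y$ and is an immersion at each point of $Y$. The fibre $\cZ_o$ has dimension $2n$ at these points, and therefore $\cZ_o\to X$ is a local isomorphism along $Y$. Since $\cZ$ is flat over $H$, so is $e$. As $Y$ is compact and $\varphi$ is proper, we may regard $\cZ$ as an open neighbourhood of $Y$ in $\cX$.

The open set $\cZ_o$ contains $f^{-1}(V')$ for a neighbourhood $V'$ of $b$, and on this set $\varphi$ factors through $f$. After shrinking again, $\cZ_o=f^{-1}(V')$, and $\cZ_o\to V'\to P$ is the Stein factorization of $\varphi|_{\cZ_o}$.

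\smallskip\noindent{\bfseries Step 2.\quad}
By Grauert's theorem \cite[Chapter III]{BS}, the stalk of $R\varphi_*\cO_\cZ$ at $(0,o)$ is computed, compatibly with base change, by a bounded complex $K^0\to K^1\to\cdots$ of finite free modules. Let $C^{i+1}$ be the cokernel of $K^i\to K^{i+1}$. Then
$$
\operatorname{Tor}_1^{R_k}(C^{i+1}\otimes R_k,\C)=
\operatorname{Coker}\bigl((R^if_*\cA_k)_b\to (R^if_*\cO_X)_b\bigr).
$$
For $i=0$ this vanishes for all $k$. By the local criterion of flatness, $C^1$ is flat over $\cO_{H,o}$. Hence $\varphi_*\cO_\cZ$ is flat over $H$ and commutes with restriction to $o$. If the fibres of $f$ have K\"ahler neighbourhoods, the same argument applies to every $i$, by Theorem \ref{KT} and Proposition \ref{formal} (2).

\smallskip\noindent{\bfseries Step 3.\quad}
Let $\cZ\to\cB_b\to P\times H$ be the Stein factorization of $\varphi$. By Step 2, $\cB_b$ is flat over $H$ with special fibre $V'$. The restriction of $\cO_{\cB_b}$ to $V'$, as a sheaf of rings, is $f_*(\cO_\cX|_X)$. This sheaf does not depend on any choice. Therefore the germs of the spaces $\cB_b$ along $B$ are canonically isomorphic on overlaps. They glue to a germ $\cB$, and the maps glue to $\tilde f$. The bracket of two functions from $\cB$ is zero in every $\cA_k$, so it is zero. The assertion on $R^i\tilde f_*\cO$ was proved in Step 2, since $\cB_b\to P\times H$ is finite.
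\end{proof}

\begin{proof}[Proof of Corollary \ref{free}]
We apply Proposition \ref{formal} (3) to $\cM^k$ over the infinitesimal neighbourhoods of $o$. Its hypotheses hold by Serre vanishing and Theorem \ref{KT}. The argument of Step 2 above, applied to $R\pi_*\cL^k$, then gives the assertions.
\end{proof}

\begin{proof}[Proof of Theorem \ref{nc}]
We first note that $H^2(B,\cO_B)=0$; see also \cite{HM}. By Theorem \ref{KT} this space injects into $H^2(X,\cO_X)$. The latter is spanned by the complex conjugate $\sigma^c$ of $\sigma$, whose $n$-th power is nonzero, whereas $H^{2n}(B,\cO_B)=0$.

Call a symplectic deformation {\em admissible\/} if its period vanishes on $F$. We need two Claims.

\begin{claim}\label{lift}
Let $\bar\cA$ be admissible over $(\bar R,\bar\hbar)$. For every lift $\hbar\in\fm$ of $\bar\hbar$, there is an admissible lift of $\bar\cA$ over $(R,\hbar)$.
\end{claim}

\begin{proof}
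Write $\bar\cA=\cA_{\bar A}$. Using a linear section of $R\to\bar R$, lift $\Omega(\bar A)$ to a closed scalar form $\Omega$ which is exact on $F$. Lift $\bar A$ to any connection form $A$. By the Bianchi identity, $\Omega(A)-\Omega$ is a $D_0$-closed section of $\cE^2(\cW_0)\otimes I$. Since $\sigma^c$ spans $H^2(X,\cO_X)$, we can write
$$
\Omega(A)-\Omega=a\,\sigma^c+D_0\alpha,\qquad a\in I.
$$
Then $A-\alpha$ is a Fedosov connection with curvature $\Omega+a\,\sigma^c$, and $\sigma^c|_F=0$.
\end{proof}

A cocycle $(v_{jk})$ with values in $T_X\otimes I$ gives a new lift of $\bar\cA$ from a given one, by regluing with the automorphisms $1+v_{jk}$. As a sheaf of algebras, the result depends only on the class of the cocycle.

\begin{claim}\label{reglue}
Let $\kappa\in H^1(X,T_X)\otimes I$ correspond under $\sigma$ to $\theta\in H^{1,1}(X)\otimes I$. The algebra obtained by regluing $\cA_A$ with $\kappa$ underlies a symplectic deformation of period $\Per(\cA_A)\pm\theta$.
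\end{claim}

\begin{proof}
Represent $\theta$ by a closed $(1,1)$-form. On a good cover write $\theta=d\lambda_j$ with $\lambda_j$ of type $(1,0)$. Then $\lambda_j-\lambda_k=dh_{jk}$ with $h_{jk}$ holomorphic, and the Hamiltonian vector fields of the $h_{jk}$ represent $\pm\kappa$. Let $\hat h_{jk}$ be the $D_0$-flat section with constant term $h_{jk}$. The sections $\hat h_{jk}-h_{jk}$ form a cocycle, so they equal $w_j-w_k$ for some $w_j\in\cE^0(\cW_0)\otimes I$. The forms $D_0w_j+\lambda_j$ glue to a form $\alpha$ with $D_0\alpha=\theta$. By \eqref{linear}, $A+\alpha$ has curvature $\Omega(A)+\theta$, and $w_j\cdot(A+\alpha)=A+\lambda_j$. Thus $\cA_{A+\alpha}$ is obtained from $\cA_A$ by regluing with $1+\{h_{jk},\cdot\}$.
\end{proof}

We prove the following statement by induction on the length of $R$.
\begin{quote}
$(*)$ For a suitable $\hbar\in\fm$, the algebra $\cA$ underlies an admissible symplectic deformation, and $\cL$ is the pull back of an invertible $f_*\cA$-module $\cM$.
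\end{quote}
Assume $(*)$ for $(\bar\cA,\bar\cL)$, and let $\cA'$ be an admissible lift of $\bar\cA$ given by Claim \ref{lift}.

\smallskip\noindent{\bfseries Step 1.\quad}
We compare $\cA$ with $\cA'$. By the Hochschild--Kostant--Rosenberg theorem, a bidifferential Hochschild $2$-cocycle of $\cO_X$ is locally the sum of its skew part, which is a bivector field, and the coboundary of a differential operator. It follows by induction that isomorphisms between bidifferential products are differential operators; compare \cite[Section 2.2]{KS}. So the products of $\cA$ and $\cA'$ differ locally by a bidifferential cocycle with coefficients in $I$. Its skew part is a well defined element of
$$
H^0(X,\wedge^2T_X)\otimes I=\sigma^{-1}\otimes I.
$$
Replacing $\hbar$ by $\hbar+a$ with $a\in I$ changes the Moyal product by $\frac a2\{\cdot,\cdot\}$. We may therefore choose $\hbar$ in Claim \ref{lift} so that the skew part vanishes. Then $\cA$ and $\cA'$ are locally isomorphic lifts of $\bar\cA$. Hence $\cA$ is obtained from $\cA'$ by regluing with some $\kappa\in H^1(X,T_X)\otimes I$.

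\smallskip\noindent{\bfseries Step 2.\quad}
By Proposition \ref{formal} (1) and $H^2(B,\cO_B)=0$, the module $\bar\cM$ lifts to $f_*\cA'$. Hence $\bar\cL$ lifts to $\cA'$. By hypothesis it also lifts to $\cA$. If $g_{jk}$ are transition functions of $L$, regluing with $v_{jk}$ changes the obstruction to lifting $\bar\cL$ by the cocycle $\pm v_{jk}(g_{kl})/g_{kl}$. Therefore the contraction of $\kappa$ with $c_1(L)$ is zero in $H^2(X,\cO_X)\otimes I$.

This means that $\kappa$ is tangent to $H_L$. By the local Torelli theorem \cite{Be}, the class $\theta$ of Claim \ref{reglue} is orthogonal to $L$ for the Beauville--Bogomolov--Fujiki form. By \cite[Lemma 2.2]{M}, every class orthogonal to $L$ restricts to zero on $F$. So Claim \ref{reglue} shows that $\cA$ underlies an admissible deformation.

It follows that $\bar\cM$ lifts to an invertible $f_*\cA$-module $\cM$. The pull back of $\cM$ and the module $\cL$ are two lifts of $\bar\cL$. They are isomorphic because $H^1(X,\cO_X)=0$. This proves $(*)$.

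\smallskip\noindent{\bfseries Step 3.\quad}
Assertions (1) and (2) follow from $(*)$, Proposition \ref{formal} and Theorem \ref{KT}. The lifting property in (3) follows from $(*)$, Claim \ref{lift} and $H^2(B,\cO_B)=0$. Over $\C[\varepsilon]/(\varepsilon^2)$, the commutator defines a linear map from the space of deformations of $(X,L)$ to the line $H^0(X,\wedge^2T_X)$. It is surjective, since we may take $\hbar=\varepsilon$ in Claim \ref{lift}. Its kernel is the tangent space of $H_L$, which has dimension $b_2(X)-3$.
\end{proof}

\section{Proof of Proposition \ref{examples}}

The first example is modelled on Nakamura's deformations of the Iwasawa manifold. The second uses a quaternionic lattice, as in the non-K\"ahler torus fibrations of Blanchard and Sommese.

\begin{proof}[Proof of (1)]
Let $(z,w,u,v)$ be coordinates on $\C^4$ and put $x=\operatorname{Re}v$. Let $X$ be the compact real manifold obtained by dividing $\C^4$ by the transformations
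$$
(z,w,u,v)\longmapsto(z+a,\ w+b,\ u-ax+c,\ v+e),\qquad a,b,c,e\in\mathbb{Z}[i].
$$
The form $\tau=du+z\,dx$ descends to $X$, and $d\tau=dz\wedge dx$. On $X\times\C$, with parameter $s$, we take
$$
\zeta=z+sx,\qquad \nu=u+zx+\tfrac12sx^2,\qquad w,\qquad v,\qquad s
$$
as local holomorphic coordinates. With $\delta=\operatorname{Re}e$, the transformation above sends $\zeta$ to $\zeta+a+s\delta$ and $\nu$ to $\nu+\delta\zeta+c+a\delta+\frac12s\delta^2$. So we obtain a holomorphic family $\cX\to\C$ with relative symplectic form
$$
\sigma_s=d\zeta\wedge d\nu+dw\wedge dv=(dz+s\,dx)\wedge\tau+dw\wedge dv .
$$
For $E=\C/\mathbb{Z}[i]$, the map $(z,w):\cX_0\to E\times E$ is a smooth Lagrangian fibration.

Pull back a product of two line bundles of degree one on $E$ to a smooth line bundle on $X\times\C$. It has a connection with curvature $\gamma(dz\wedge d\bar z+dw\wedge d\bar w)$, for a constant $\gamma$. After adding $-\gamma s\bar\tau$ to the connection, the curvature is
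$$
\gamma\bigl((dz+s\,dx)\wedge d\bar z+dw\wedge d\bar w-ds\wedge\bar\tau\bigr).
$$
It has no $(0,2)$-part on $\cX$, since $dz+s\,dx=d\zeta-x\,ds$. This defines a holomorphic line bundle $\cL$, and $\cL_0$ is the pull back of an ample line bundle.

Suppose that $D$ is an effective divisor on $\cX_s$ of class $kc_1(\cL_s)$ with $k>0$. The map $(\zeta,w,v)$ makes $\cX_s$ a bundle of elliptic curves over a complex torus, and $D$ has degree zero on its fibres. So $D$ is the pull back of an effective divisor $D'$ on the torus. Moreover $D$ has positive degree on the $2$-cycles on which only $z$ varies. Hence so does $D'$.

Fix a general value of $w$. Then $D'$ gives a multisection of the elliptic fibration $v:T_s\to E$, where
$$
T_s=\C^2/\langle(1,0),(i,0),(s,1),(0,i)\rangle
$$
has coordinates $(\zeta,v)$. Thus $T_s$ is projective. By Poincar\'e reducibility it contains an elliptic curve $\zeta=\lambda v$. This requires $\lambda-s\in\mathbb{Q}(i)$ and $i\lambda\in\mathbb{Q}(i)$, so that $s\in\mathbb{Q}(i)$. For every other $s$ there is no such $D$.
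\end{proof}

In this example $\sigma_s|_F=s\,dx\wedge du$, so $H$ is the reduced point $0$.

\begin{proof}[Proof of (2)]
Let $C$ be a smooth projective curve of genus $g\ge3$. Choose a nonzero $\xi\in H^1(C,\cO_C)$ such that the hyperplane $\xi^\perp\subset H^0(C,K_C)$ has no base point. Choose $\alpha_1,\alpha_2\in\xi^\perp$ without common zero. Put $N_s=K_C\otimes\exp(s\xi)$. A section of $K_C$ extends to first order in $s$ only if it lies in $\xi^\perp$. Since $h^0(N_s)=g-1$ for small $s\neq0$, every element of $\xi^\perp$ extends holomorphically in $s$.

Extensions of $\alpha_1,\alpha_2$ give functions $a_1,a_2$ on the total space of $N_s^{-1}$ which are linear on the fibres. On this surface consider the closed holomorphic $1$-forms
$$
\lambda\alpha_1+\mu\alpha_2+\bar\lambda\,da_2-\bar\mu\,da_1,\qquad(\lambda,\mu)\in\C^2.
$$
Let $s=0$, and write locally $\alpha_j=u_j\,dz$ and $a_j=u_jt$, where $t$ is a fibre coordinate. If such a form vanishes at a point of the zero section, then
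$$
\lambda u_1+\mu u_2=0,\qquad \lambda\bar u_2-\mu\bar u_1=0
$$
at that point. Since $|u_1|^2+|u_2|^2\ne0$, we get $\lambda=\mu=0$. Hence, for small $s$, the forms with $(\lambda,\mu)\in\mathbb{Z}[i]^2$ give a lattice in each cotangent space of a neighbourhood $Y_s$ of the zero section. Let $\cX_s$ be the quotient of $T^*Y_s$ by these lattices. The forms are closed, so the canonical symplectic form descends. The fibres of $\cX_s\to Y_s$ are Lagrangian tori.

Let $Y_0\to B$ be the contraction of the zero section to the vertex of the normal cone $\Spec\bigoplus_kH^0(C,K_C^k)$, and let $f:\cX_0\to B$ be the composition. It satisfies all the conditions for a Lagrangian fibration, except that the fibre over the vertex has dimension three. A smooth fibre deforms to a Lagrangian torus in $\cX_s$, so $H$ is the whole disc.

Take $\alpha\in H^0(C,K_C)\setminus\xi^\perp$ and regard it as a function on $B$. If $f$ extended to first order, this function would extend to first order near the fibre over the vertex. The extension would descend to the family $Y_s$. Its fibrewise derivative along the zero section would be a first order extension of $\alpha$ to $N_s$, and no such extension exists.
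\end{proof}

\end{document}
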